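\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\COST}{\mathsf{COST}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\HC}{\textsf{HC}}
\newcommand{\SpecWRSC}{\textsf{SpecWRSC}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\Tcat}{\mathcal{T}_{\mathrm{cat}}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sorting by Degree Suffices for Hierarchical Clustering\\ of Well-Clustered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
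\maketitle

\begin{abstract}
Laenen, Manghiuc and Sun (ICML 2023) showed that Dasgupta's cost can be approximated within a constant factor in nearly-linear time on graphs with a constant number of well-defined clusters. We give a one-page proof of a stronger statement. For every weighted graph and every $k$, the caterpillar tree on the vertices sorted by degree has cost at most $4k/\lambda_{k+1}$ times the optimum, where $\lambda_{k+1}$ is the $(k+1)$-th smallest eigenvalue of the normalised Laplacian. The tree and its cost are computed deterministically in $O(m+n\log n)$ time, and no assumption on $\lambda_k$ or on the edge weights is needed.
\end{abstract}

\section{Introduction}

Hierarchical clustering (\HC) organises the vertices of a similarity graph into a binary tree of nested clusters. Dasgupta~\cite{Das16} turned this task into an optimisation problem, in which an edge pays its weight times the size of the smallest cluster containing both endpoints. No constant-factor approximation exists for general graphs under the Small Set Expansion Hypothesis~\cite{CC17,RP17}. For graphs with a constant number $k$ of well-defined clusters, however, Laenen, Manghiuc and Sun~\cite{LMS23} proved that a constant factor is achievable in nearly-linear time. Their proof decomposes the graph into expanders and then follows an auxiliary tree through several transformations.

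In this paper we reprove their main theorem without finding any clusters, either in the algorithm or in the analysis. Let $d_1\geq\dots\geq d_n$ be the degrees of the graph. We compare both our tree and an optimal tree with the number $\sum_i i\cdot d_i$:
\begin{itemize}
\item The tree that repeatedly splits off a vertex of smallest degree has cost at most $\sum_i i\cdot d_i$.
\item Every tree has cost at least $\frac{\lambda_{k+1}}{4k}\sum_i i\cdot d_i$. The reason is that, among its maximal clusters of size at most $t$, no more than $k$ have small conductance, and these cover at most $kt$ vertices.
\end{itemize}
The approximation ratio improves from $O(2^{k(\gamma+1)}k^{23}/\lambda_{k+1}^{10})$ to $4k/\lambda_{k+1}$, where $\gamma$ is the exponent in their assumption that the edge weights differ by a factor of $O(n^\gamma)$. That assumption and their assumption on $\lambda_k$ both disappear. The only outside result our proof needs is the Courant--Fischer theorem.

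The quantitative version of their theorem names a particular algorithm, \SpecWRSC. Appendix~\ref{sec:buckets}, which is not needed for our main proof, shows that this algorithm can lose a factor of $\Omega(\log n)$, and that replacing its last step by a sort restores the stated guarantee. The paper~\cite{LMS23} also contains a second result, for polylogarithmically many clusters with balanced degrees, which we do not consider.

\section{Related Work}

For general graphs, Charikar and Chatziafratis~\cite{CC17} showed that recursive sparsest cuts give an $O(\sqrt{\log n})$-approximation. Their analysis writes the cost of a tree as a sum over levels, where level $t$ consists of the maximal clusters of size at most $t$. We use the same identity, which is \eqref{eq:levels} below.

The idea of building the tree from the degree sequence is due to Manghiuc and Sun~\cite{MS21}, who obtained an $O(1/\Phi_G^4)$-approximation in this way for graphs of conductance $\Phi_G$. Kapralov et al.~\cite{KKLMW} used $\sum_i i\cdot d_i$ to estimate the optimal cost of an expander within a factor of $O(1/\Phi_G^5)$. These two results concern a single expander, which is the case $k=1$, and they are the closest to our argument.

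For several clusters, both~\cite{MS21} and~\cite{LMS23} rely on the decomposition into expanders of Oveis Gharan and Trevisan~\cite{OT14}. Sun, Zhang and Zhou~\cite{SZZ26} recently gave a nearly-linear time version of this decomposition for constant $k$. From this line of work we keep only the standard fact that at most $k$ disjoint sets can have conductance below $\lambda_{k+1}/2$, which is the easy direction of the higher-order Cheeger inequality~\cite{LOT14}. Our contribution is to apply this fact directly to each level of an optimal tree.

\section{Preliminaries}

Section~\ref{sec:notation} fixes the notation for graphs and proves the spectral fact just mentioned. Section~\ref{sec:hc} defines the cost function.

\subsection{Notation}\label{sec:notation}

Throughout, $G=(V,E,w)$ is an undirected graph with $n$ vertices, $m$ edges and positive edge weights, without self-loops or isolated vertices, and $1\leq k<n$ is an integer. We write $w(F)$ for the total weight of $F\subseteq E$, and $w(S,T)$ for the total weight of the edges between disjoint sets $S,T\subseteq V$. The degree $d_u$ is the total weight of the edges at $u$, and $\vol(S)\triangleq\sum_{u\in S}d_u$. The \emph{conductance} of a non-empty set $S$ and the \emph{$(k+1)$-way expansion} of $G$ are
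\[
\Phi_G(S)\triangleq\frac{w(S,V\setminus S)}{\vol(S)},
\qquad
\rho(k+1)\triangleq\min_{S_1,\dots,S_{k+1}}\ \max_{1\leq j\leq k+1}\Phi_G(S_j).
\]
As in~\cite{LOT14}, the minimum is over pairwise disjoint non-empty sets, which need not cover $V$. Note that $\rho(k+1)\leq 1$, and that $\rho(2)$ is the conductance $\Phi_G$ of the graph.

Let $\mathbf{A}$ be the weighted adjacency matrix and $\mathbf{D}$ the diagonal matrix of degrees. The eigenvalues of the normalised Laplacian $\mathcal{L}\triangleq\mathbf{I}-\mathbf{D}^{-1/2}\mathbf{A}\mathbf{D}^{-1/2}$ are $0=\lambda_1\leq\dots\leq\lambda_n\leq 2$. We include the usual proof of the following inequality.

\begin{lemma}[\cite{LOT14}]\label{lem:cheeger}
It holds that $\lambda_{k+1}\leq 2\rho(k+1)$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_{k+1}$ attain $\rho(k+1)$. For real numbers $a_1,\dots,a_{k+1}$, put $x=\sum_j a_j\mathbf{1}_{S_j}$ and $f=\mathbf{D}^{1/2}x$. We have $x_u=x_v$ for an edge $\{u,v\}$ inside some $S_j$, and $(x_u-x_v)^2\leq 2x_u^2+2x_v^2$ for every other edge. Hence
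\[
f^{\top}\mathcal{L}f=\sum_{\{u,v\}\in E}w_{uv}(x_u-x_v)^2
\leq 2\sum_j a_j^2\,w(S_j,V\setminus S_j)
\leq 2\rho(k+1)\sum_j a_j^2\,\vol(S_j).
\]
The last sum equals $f^{\top}f$. The vectors $f$ form a space of dimension $k+1$, so the Courant--Fischer theorem gives the statement.
\end{proof}

\subsection{Hierarchical Clustering}\label{sec:hc}

An \emph{\HC\ tree} of $G$ is a rooted binary tree $\tree$ whose leaves are the vertices of $G$. We identify each node with the set of leaves below it, and write $u\vee v$ for the smallest node containing $u$ and $v$. Dasgupta's cost~\cite{Das16} is
\[
\COST_G(\tree)\triangleq\sum_{\{u,v\}\in E}w_{uv}\cdot|u\vee v|,
\]
and $\OPT_G$ is its minimum over all \HC\ trees. The \emph{caterpillar} on an ordering $v_1,\dots,v_n$ of $V$ is the \HC\ tree whose internal nodes are the prefixes $\{v_1,\dots,v_i\}$ for $2\leq i\leq n$.

\section{The Previous Approach for Well-Clustered Graphs}\label{sec:previous}

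The result we reprove is the following. Statement numbers in~\cite{LMS23} refer to the arXiv version.

\begin{theorem}[{\cite[Theorems 5.1 and B.10]{LMS23}}]\label{thm:lms}
Let $k$ and $\gamma>1$ be constants. Suppose that $w_{\max}/w_{\min}=O(n^\gamma)$, that $\lambda_{k+1}>0$, and that $\lambda_k$ is at most a sufficiently small constant times $k^{-12}$. Then an \HC\ tree $\tree$ with
\[
\COST_G(\tree)=O\bigl(2^{k(\gamma+1)}\cdot k^{23}/\lambda_{k+1}^{10}\bigr)\cdot\OPT_G
\]
can be computed, together with its cost, in $O(m\cdot\mathrm{polylog}\,n)$ time. In particular, $\tree$ is an $O(1)$-approximation when $\lambda_{k+1}=\Omega(1)$.
\end{theorem}

Their algorithm runs spectral clustering, divides each cluster into buckets of similar degree, and arranges the buckets by recursive sparsest cuts. Their analysis first strengthens the decomposition of~\cite{OT14,MS21}. It then builds the degree-based tree of~\cite{MS21} on each part, cuts these trees into ``critical nodes'', and merges the nodes into one tree. Two further transformations make this tree compatible with the buckets. We use none of these steps.

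\section{The Algorithm}\label{sec:algorithm}

This section proves our main result, which is as follows.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $G$, computes an \HC\ tree $\Tcat$ and its cost in $O(m+n\log n)$ time. For every $k$ with $\lambda_{k+1}>0$, it holds that
\[
\COST_G(\Tcat)\leq\frac{2k}{\rho(k+1)}\cdot\OPT_G\leq\frac{4k}{\lambda_{k+1}}\cdot\OPT_G.
\]
\end{theorem}

Since $\lambda_{k+1}\leq 2$, we have $4k/\lambda_{k+1}\leq 2^{11}k/\lambda_{k+1}^{10}$, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:lms}. For $k=1$ it gives a $(2/\Phi_G)$-approximation, which improves the ratio $O(1/\Phi_G^4)$ of~\cite{MS21}.

\subsection{Overview of the Algorithm}

The algorithm sorts the vertices by degree and returns the resulting caterpillar; see Algorithm~\ref{alg:cat}. It does not need to know $k$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{$G=(V,E,w)$}
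\KwResult{An \HC\ tree $\Tcat$ and its cost}
Order the vertices as $v_1,\dots,v_n$ with $d_{v_1}\geq\dots\geq d_{v_n}$, breaking ties arbitrarily\;
$\Tcat\leftarrow$ the caterpillar on $v_1,\dots,v_n$\;
\Return $\Tcat$ and $\sum_{\{v_i,v_j\}\in E}w_{v_iv_j}\cdot\max\{i,j\}$\;
\caption{Degree Caterpillar}\label{alg:cat}
\end{algorithm}

From now on we write $d_i\triangleq d_{v_i}$ and
\[
R_G\triangleq\sum_{i=1}^n i\cdot d_i .
\]

\subsection{Proof of Theorem~\ref{thm:main}}

The analysis rests on the following lower bound, which we prove in Section~\ref{sec:lower}.

\begin{lemma}\label{lem:lower}
It holds for every \HC\ tree $\tree$ of $G$ that
\[
\COST_G(\tree)\geq\frac{\rho(k+1)}{2k}\cdot R_G.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $\Tcat$ we have $|v_i\vee v_j|=\max\{i,j\}$ for $i\neq j$, so the algorithm returns the correct cost. Sorting takes $O(n\log n)$ time, and everything else takes $O(m+n)$ time. Charge every edge to its endpoint of larger index. The edges charged to $v_i$ have total weight at most $d_i$, and each pays $i$ times its weight. Therefore
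\[
\COST_G(\Tcat)\leq R_G\leq\frac{2k}{\rho(k+1)}\cdot\OPT_G\leq\frac{4k}{\lambda_{k+1}}\cdot\OPT_G,
\]
where the second inequality is Lemma~\ref{lem:lower} for an optimal tree, and the third is Lemma~\ref{lem:cheeger}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

\begin{proof}
Write $\rho=\rho(k+1)$. For an integer $t\geq 0$, let $E_t$ be the set of edges $\{u,v\}$ with $|u\vee v|>t$ in $\tree$. An edge $\{u,v\}$ lies in exactly $|u\vee v|$ of these sets, so
\begin{equation}\label{eq:levels}
\COST_G(\tree)=\sum_{t\geq 0}w(E_t).
\end{equation}
We claim that, for every $t\geq 0$,
\begin{equation}\label{eq:onelevel}
2\,w(E_t)\geq\rho\sum_{i>kt}d_i .
\end{equation}
For $t=0$ this holds because $2\,w(E_0)=\sum_i d_i$ and $\rho\leq 1$. For $t\geq 1$, the maximal nodes of $\tree$ of size at most $t$ form a partition $\mathcal{P}$ of $V$, and $E_t$ is exactly the set of edges between different parts. By the definition of $\rho$, at most $k$ parts have conductance less than $\rho$. Their union $U$ has at most $kt$ vertices, so $\vol(U)$ is at most the sum of the $kt$ largest degrees. Hence
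\[
2\,w(E_t)=\sum_{S\in\mathcal{P}}w(S,V\setminus S)\geq\rho\cdot\vol(V\setminus U)\geq\rho\sum_{i>kt}d_i ,
\]
which proves \eqref{eq:onelevel}.

Now sum \eqref{eq:onelevel} over $t$. For each $i$ there are $\lceil i/k\rceil$ integers $t\geq 0$ with $kt<i$, so \eqref{eq:levels} gives
\[
2\,\COST_G(\tree)\geq\rho\sum_{i=1}^n\left\lceil\frac{i}{k}\right\rceil d_i\geq\frac{\rho}{k}\cdot R_G. \qedhere
\]
\end{proof}

\subsection{Remarks}

\paragraph{Logarithmic depth.} The expander algorithm of~\cite{MS21} splits the sorted list after the largest power of two smaller than its length, and recurses on both sides. The resulting tree has depth $\lceil\log_2 n\rceil$, and every prefix whose length is a power of two is a node. Hence $|v_i\vee v_j|<2\max\{i,j\}$, and the cost is at most $2R_G$. By Lemmas~\ref{lem:cheeger} and~\ref{lem:lower}, that algorithm is already an $(8k/\lambda_{k+1})$-approximation.

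\paragraph{Tightness.} The analysis of Algorithm~\ref{alg:cat} is tight up to a factor of $6$. Let $G$ consist of $k$ disjoint $h$-dimensional hypercubes, so that $\lambda_{k+1}=2/h$. Separating the cubes and then splitting them coordinate by coordinate shows that $\OPT_G\leq k\sum_{j=1}^h 2^{h-1}2^j<k4^h$. As $G$ is regular, the algorithm may choose any ordering. A uniformly random one has expected cost $\frac{2}{3}(n+1)m>k^2h4^h/3$, so some ordering has ratio above $kh/3=2k/(3\lambda_{k+1})$.

\appendix

\section{Trees Built on Degree Buckets}\label{sec:buckets}

Theorem~B.10 of~\cite{LMS23} attributes the guarantee of Theorem~\ref{thm:lms} to the following algorithm, called \SpecWRSC, with $\beta\triangleq 2^{k(\gamma+1)}$.
\begin{enumerate}
\item Compute clusters $P_1,\dots,P_k$ by spectral clustering.
\item Divide each $P_i$ into the non-empty \emph{buckets} $\{v\in P_i:\beta^j\delta_i\leq d_v<\beta^{j+1}\delta_i\}$ for $j\geq 0$, where $\delta_i$ is the minimum degree in $P_i$.
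\item Build a balanced tree on each bucket.
\item Starting from $A=V$, recursively split each union $A$ of two or more buckets into two unions of buckets $S$ and $A\setminus S$ of minimum \emph{sparsity} $w(S,A\setminus S)/(|S|\cdot|A\setminus S|)$.
\end{enumerate}
Section~\ref{sec:repair} proves the guarantee when Step~4 is replaced by sorting the buckets. Section~\ref{sec:example} shows that some change to Step~4 is necessary.

\subsection{Sorting the Buckets}\label{sec:repair}

\begin{corollary}\label{cor:buckets}
Let $B_1,\dots,B_r$ be a partition of $V$ such that the degrees within each part differ by a factor of at most $\beta$, numbered so that the minimum degrees are non-increasing. Let $\tree$ be any \HC\ tree in which every $B_j$ and every $B_1\cup\dots\cup B_j$ is a node. If $\lambda_{k+1}>0$, then
\[
\COST_G(\tree)\leq 2\beta\cdot R_G\leq\frac{8\beta k}{\lambda_{k+1}}\cdot\OPT_G.
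\]
\end{corollary}

\begin{proof}
For $u\in B_j$, let $V_u\triangleq B_1\cup\dots\cup B_j$. Every $v\in V_u$ satisfies $d_v\geq d_u/\beta$, and hence $d_u\leq\beta\min\{d_u,d_v\}$. Charge every edge to an endpoint $u$ whose part has the larger index. Both endpoints then lie in the node $V_u$, so
\[
\COST_G(\tree)\leq\sum_{u\in V}d_u|V_u|\leq\beta\sum_{u\in V}\sum_{v\in V}\min\{d_u,d_v\}=\beta\sum_{i=1}^n(2i-1)\,d_i\leq 2\beta\cdot R_G.
\]
Lemmas~\ref{lem:cheeger} and~\ref{lem:lower} give the second inequality of the statement.
\end{proof}

This holds whatever partition Step~1 returns. It bounds both the cost inside the buckets and the optimal cost of arranging the buckets, so it also implies the two key lemmas of~\cite{LMS23} (Lemmas 5.2 and 5.3 there).

\subsection{A Hard Instance for \SpecWRSC}\label{sec:example}

\begin{proposition}\label{prop:example}
Fix $k\geq 1$ and $\gamma=2$. There are arbitrarily large graphs with $\lambda_k=0$, $\lambda_{k+1}=1$ and $w_{\max}/w_{\min}\leq n$ on which \SpecWRSC\ returns a tree of cost $\Omega(\log n)\cdot\OPT_G$.
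\end{proposition}

\begin{proof}
Here $\beta=8^k$. Take an integer $q\geq\beta$, and put $N=4\beta^q$. Consider a star with centre $c$ whose other vertices form classes $L_0,\dots,L_q$, where $|L_0|=N$ and $|L_j|=\beta^{q-j}$ for $j\geq 1$. The edges from $c$ to $L_j$ have weight $\beta^j$. Thus the edges to $L_0$ have total weight $N$, and the edges to any other class have total weight $N/4$. For $1\leq j\leq q$ we have
\begin{equation}\label{eq:tail}
|\{c\}\cup L_j\cup\dots\cup L_q|\leq 2\beta^{q-j}=\frac{N}{2\beta^j}.
\end{equation}
Let $G$ consist of $k$ disjoint copies of this star. Then $w_{\max}/w_{\min}=\beta^q\leq n\leq 2kN$, and $q=\Theta(\log n)$. The normalised Laplacian of a weighted star has eigenvalues $0,1,\dots,1,2$, so $\lambda_k=0$ and $\lambda_{k+1}=1$.

We first bound $\OPT_G$. On one copy, take a caterpillar that lists $c,L_q,\dots,L_1,L_0$ in this order. By \eqref{eq:tail}, its cost is at most
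\[
N\cdot 2N+\sum_{j=1}^q\frac{N}{4}\cdot\frac{N}{2\beta^j}\leq 3N^2.
\]
Hence $\OPT_G\leq 3kN^2$.

Next we follow \SpecWRSC. The spectral embedding, with the usual scaling by $d_u^{-1/2}$, maps the $k$ copies to $k$ distinct points, so Step~1 returns the copies. Since $d_c=(q+4)\beta^q\geq\beta^{q+1}$, the buckets of each copy are $L_0,\dots,L_q$ and $\{c\}$. Step~4 first separates the copies, as only such cuts have sparsity zero.

Now let $A$ be a node inside one copy that contains $c$, $L_0$ and at least one other class, and let $j\geq 1$ be the smallest index with $L_j\subseteq A$. Splitting off $L_j$ has sparsity $\beta^j/|A\setminus L_j|<\beta^j/N$. On the other hand, if $L_0\subseteq S\subseteq A\setminus\{c\}$, then $w(S,A\setminus S)\geq|S|$, so by \eqref{eq:tail} this cut has sparsity at least $1/|A\setminus S|\geq 2\beta^j/N$. Therefore Step~4 keeps $c$ and $L_0$ together until all the other classes have been split off. Every edge from $c$ to $L_1\cup\dots\cup L_q$ is thus cut at a node of size greater than $N$. These edges have total weight $qN/4$ in each copy, so the returned tree has cost at least $kqN^2/4\geq(q/12)\cdot\OPT_G$.
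\end{proof}

The caterpillar in this proof is also a valid way to arrange the buckets, with the same upper bound on its cost. The step of~\cite{LMS23} that fails is therefore their Lemma~3.2, which states that recursive sparsest cuts give a constant-factor approximation for arbitrary vertex weights. That lemma is quoted from an earlier version of~\cite{KKLMW}. The clusters in~\cite{KKLMW} are assumed to have comparable sizes, and Proposition~\ref{prop:example} says nothing about that setting.

\end{document}
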